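\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\no}[1]{\|#1\|}
\newcommand{\om}{\omega}
\newcommand{\var}{\varepsilon}
\newcommand{\la}{\lambda}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\begin{document}
\title[Coupled standing-waves without rearrangements]{Compactness of
minimizing sequences for coupled non-linear Klein-Gordon equations,
without rearrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We minimize the energy of a Klein-Gordon system with one charge constraint
for each component. For the two-component class introduced by Garrisi we
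remove the rearrangement hypothesis and find exactly the exponents for which
minimizing sequences are always compact. For smooth non-linearities with any
number of components, compactness fails only if a fragment with a missing
component can be split off at no cost.
\end{abstract}
\maketitle

\section*{Introduction}
\noindent Let $n\geq3$, $k\geq2$ and $m_1,\dots,m_k>0$. We study the system
\[
\tag{NLKG}
D_{tt}\phi_j-\Delta\phi_j+m_j^2\phi_j+D_jF(\phi)=0,\qquad 1\leq j\leq k,
\]
in $\R\times\R^n$, where $F$ depends only on $|\phi_1|,\dots,|\phi_k|$. Its
standing-waves $\phi_j=e^{-i\om_jt}u_j$ are the solutions of
\[
\tag{ES}
-\Delta u_j+m_j^2u_j+D_jF(u)=\om_j^2u_j .
\]
Throughout, $F\in C^1(\R^k)$ is even in each variable, $F(0)=0$ and
\[
\tag{F}
|DF(u)|\leq c(|u|^{p_0-1}+|u|^{q-1}),\qquad 2<p_0\leq q<2^*=\tfrac{2n}{n-2}.
\]
We write $\no{\cdot}$ for the $L^2$ norm, and compare vectors entry by entry.
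For $C\in[0,\infty)^k$, let $e_C$ be the infimum of
\[
E(u,\om)=\frac12\sum_j\Big(\no{Du_j}^2+(m_j^2+\om_j^2)\no{u_j}^2\Big)+\int F(u)
\]
on
\[
M_C=\{(u,\om)\mid\om_j\no{u_j}^2=C_j,\text{ and }u_j=0\text{ if }C_j=0\}.
\]
For $C\in(0,\infty)^k$, the stability method of T.~Cazenave and
P.~L.~Lions~\cite{CL} rests on the following property.
\begin{itemize}
\item[(P)] Every minimizing sequence $(u_h,\om_h)$ of $E$ on $M_C$ has a
subsequence which converges in $H^1\times\R^k$ after translations.
\end{itemize}

The scalar equation is treated in \cite{BBBM}. D.~Garrisi \cite{Ga} considered
$k=2$, with $\beta>0$, $G\in C^1$, $G(0)=0$ and
\begin{align}
\tag{A1}&F(u)=-\beta|u_1u_2|^\gamma+G(u),\qquad 1<\gamma<1+2/n,\\
\tag{A2}&|DG(u)|\leq c(|u|^{p-1}+|u|^{q-1}),\qquad 2\gamma<p\leq q<2^*,\\
\tag{A3}&G(u)=G(|u_1|,|u_2|)\geq0,\\
\tag{A4}&\textstyle\int G(u_1^*,u_2^*)\leq\int G(u_1,u_2)
\quad\text{for all }u_1,u_2\in H^1,\\
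\tag{A5}&V(u):=F(u)+\tfrac12\textstyle\sum_jm_j^2u_j^2\geq0,
\end{align}
where $*$ is the symmetric rearrangement. The main theorem of \cite{Ga} states
that (A1)--(A5) imply (P). Its proof uses a strict rearrangement inequality for
two bumps. M.~Shibata's coupled rearrangement \cite{Sh} is a general form of
that inequality, and it underlies the compactness theorems for Schr\"odinger
systems in \cite{Sh,Ik,GJ}. N.~Ikoma and Y.~Miyamoto \cite{IM} use interaction
estimates instead, for attractive power non-linearities with potentials. In
all these works the coupling is cooperative.

We make no assumption of this kind. In the class (A1)--(A3) the answer depends
on the exponent
\[
r:=\frac{2\gamma}{2-\gamma}>2
\]
through the condition
\[
\tag{R}
\big(n=3,\ p\geq\tfrac{10}3\big)\quad\text{or}\quad\big(n=4,\ p>3\big)
\quad\text{or}\quad r<\min\{p,2+\tfrac4n\}.
\]
We also use a one-sided regularity condition:
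\[
\tag{H}
D_jF(u)\leq\kappa(|u|)\,u_j\quad\text{on }[0,\infty)^k,\qquad 1\leq j\leq k,
\]
for some non-decreasing $\kappa$ with $\kappa(0+)=0$. In the class (A1)--(A3)
it holds for every $G\in C^2$, and it also follows from (A4); see
Lemma~\ref{lem:H}. Our results are as follows.

\begin{theoremA}
Assume (A1)--(A3) and (A5), and that $p>2/(2-\gamma)$ or (H) holds. Let
$C\in(0,\infty)^2$.
\begin{itemize}
\item[(i)] If (R) holds, then (P) holds.
\item[(ii)] With or without (R), every minimizing sequence satisfies, up to a
subsequence and translations, $\om_h\to\om$ and $Du_h\to Du$ in $L^2$. Here
$u\in H^1$ solves (ES), $u_1,u_2\not\equiv0$ and $\om_j\leq m_j$. If
$\om_j<m_j$, the $j$-th component converges in $H^1$.
\end{itemize}
\end{theoremA}

\begin{theoremB}
Let $1<\gamma<1+2/n$ and $2\gamma<p<2^*$. If (R) fails, or if
$p\leq2/(2-\gamma)$, there are $\beta,G,m_1,m_2$ satisfying (A1)--(A3) and (A5),
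and $C\in(0,\infty)^2$, such that $E$ has no minimum on $M_C$. When (R) fails,
$G$ can be chosen to satisfy (A4) too.
\end{theoremB}

Thus, for given $(n,\gamma,p)$, and with all endpoints decided:
\begin{itemize}
\item (A1)--(A3) and (A5) alone imply (P) if and only if (R) holds and
$p>2/(2-\gamma)$;
\item together with (H), or with (A4), they imply (P) if and only if (R) holds.
\end{itemize}
For $n\geq5$ the two ranges coincide, because $2/(2-\gamma)=1+r/2<r$. An example
covered by Theorem~A(i), for which (A4) fails, is $G=|u|^4$ in $\R^3$ with
$m_1,m_2$ large.

Theorem~B also shows that the main theorem of \cite{Ga} needs the restriction
(R). The strict sub-additivity inequality in Section~4 of that paper is proved
for a remainder with two positive masses, but is later applied also when one of
them is zero. In that case it can fail, since a bound state may be unable to
hold more of one component. A similar saturation is known in the
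Thomas--Fermi--von Weizs\"acker model \cite{BBL}.

Our method does not depend on the form (A1). Lions' criterion \cite{Li} asks
for a strict inequality for every splitting of $C$. Only the splittings in
which one part lacks a component need to be checked.

\begin{theoremC}
Assume (F) and (A5). Suppose that $F\in C^4$, or that $k=2$ and (H) holds. Let
$C\in(0,\infty)^k$. Then (P) holds if and only if
\[
e_C<e_{C-C'}+e_{C'}
\]
for every $C'\neq0$ with $0\leq C'\leq C$ and at least one entry equal to zero.
\end{theoremC}

Theorem~\ref{thm:J} is the same statement for Schr\"odinger systems with
prescribed $L^2$ norms. The main step is Proposition~\ref{prop:bind}: two bumps
attract each other if they share their most slowly decaying component, whatever
the sign of the coupling. Binding through small tails goes back to A.~Bahri and
Y.~Y.~Li \cite{BaL}; see also \cite{IM,GLN}. Here we add the densities of the
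two bumps, and obtain the gain from the convexity inequality for gradients
\cite[Theorem~7.8]{LL}. Liouville-type arguments were used to exclude zero
multipliers in \cite{Ik}.

On $X=H^1(\R^n,\C^k)\oplus L^2(\R^n,\C^k)$, with distance $d$, put
\begin{gather*}
\mathbf E(\phi,\psi)=\tfrac12\no\psi^2+\tfrac12\no{D\phi}^2+\int V(\phi),\qquad
\mathbf C_j(\phi,\psi)=-\mathrm{Im}\int\psi_j\overline{\phi_j},\\
\Gamma_C=\{\Phi\in X\mid\mathbf E(\Phi)=e_C,\ \mathbf C(\Phi)=C\}.
\end{gather*}
The second theorem of \cite{Ga} carries over, with essentially its proof.

\begin{theoremD}
Assume (F), (A5) and (P). Then $d(\Phi_h,\Gamma_C)\to0$ if and only if
$\limsup\mathbf E(\Phi_h)\leq e_C$ and $\mathbf C(\Phi_h)\to C$. In particular,
$\Gamma_C$ is stable for all weak solutions of (NLKG) whose energy never
exceeds its initial value.
\end{theoremD}

We do not treat $n\leq2$, the well-posedness of (NLKG), or the stability of a
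single orbit inside $\Gamma_C$.

\section{Regularity properties}
\noindent The letter $c$ denotes positive constants which may change from line
to line. On $\HH=H^1(\R^n,\R^k)$ we define
\[
J(u)=\tfrac12\no{Du}^2+\int F(u),\qquad Q(u)=(\no{u_1}^2,\dots,\no{u_k}^2).
\]
The next facts are standard; see \cite[Proposition~2]{Ga}, \cite{BrL} and
\cite[Part~2, Lemma~I.1]{Li}.

\begin{prop}\label{prop:J}
The functional $J$ is $C^1$, and Lipschitz on bounded sets. Let $(u_h),(v_h)$
be bounded in $\HH$.
\begin{itemize}
\item[(a)] If $u_h-v_h\to0$ in $L^{p_0}\cap L^q$, then
$\int F(u_h)-\int F(v_h)\to0$.
\item[(b)] If $u_h\rightharpoonup u$, then $J(u_h)=J(u)+J(u_h-u)+o(1)$ along a
subsequence, and likewise for $Q$.
\item[(c)] If $u_h\not\to0$ in $L^{p_0}\cap L^q$, then suitable translates of a
subsequence have a non-zero weak limit.
\end{itemize}
\end{prop}

Let $u\in\HH\setminus\{0\}$ have non-negative components and solve
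\begin{equation}\label{eq:EL}
\Delta u_j=\la_ju_j+D_jF(u),\qquad1\leq j\leq k.
\end{equation}
By the subcritical bootstrap, $u\in W^{2,s}_{loc}$ for all $s<\infty$, and $u$
is bounded and tends to zero at infinity. We set $S=\sum_ju_j$. Then
$|\Delta u_j|\leq c_0S$ for some $c_0$. The Harnack inequality and the interior
estimates \cite[Theorems~8.20 and~9.11]{GT} give $S>0$ and
\begin{equation}\label{eq:harnack}
c^{-1}S(x)\leq S\leq cS(x)\ \text{ on }B_2(x),\qquad|Du|\leq cS,
\end{equation}
where $c$ depends only on $n,k,c_0$.

\begin{lemma}\label{lem:H}
Under (A1)--(A3), each of $G\in C^2$ and (A4) implies (H). If $F\in C^4$, then
\begin{equation}\label{eq:C4}
|D_jF(u)|\leq c|u|^2u_j\quad\text{on bounded subsets of }[0,\infty)^k,
\end{equation}
and so (H) holds.
\end{lemma}
\begin{proof}
Under (A1), $D_jF\leq D_jG$ on the quadrant. By evenness, $D_jG$ vanishes on
$\{u_j=0\}$. So, if $G\in C^2$, then $D_jG/u_j$ is an average of $D_{jj}G$,
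which is continuous and vanishes at $0$. The same argument gives \eqref{eq:C4},
because $D_{jj}F$ is even, $C^2$ and zero at $0$.

By density, (A4) extends to $L^p\cap L^q$. Apply it to $u_1=a1_U$ and
$u_2=b1_U+b'1_{U'}$, where $0\leq b<b'$, $U$ is a cube and $U'$ is a disjoint
translate in the direction of symmetrization. We get
$G(a,b')+G(0,b)\leq G(a,b)+G(0,b')$. Hence
$D_2G(a,b)\leq D_2G(0,b)\leq c(b^{p-1}+b^{q-1})$, and likewise for $D_1G$.
\end{proof}

\section{The variational setting}
\noindent From now on we assume (F) and
$\liminf_{|u|\to\infty}F(u)/|u|^{2+4/n}\geq0$. The latter follows from (A5). For
$\rho\in[0,\infty)^k$, let $I_\rho=\inf\{J(u)\mid Q(u)=\rho\}$.

\begin{lemma}\label{lem:I}
We have $-\infty<I_\rho\leq0$ and $I_{\rho+\tau}\leq I_\rho+I_\tau$, so $I$ is
non-increasing. If $Q(u_h)\to\rho$ and $\sup J(u_h)<\infty$, then $(u_h)$ is
bounded and $\liminf J(u_h)\geq I_\rho$.
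\end{lemma}
\begin{proof}
For every $\var>0$ we have $F\geq-\var|u|^{2+4/n}-c_\var|u|^2$. The
Gagliardo--Nirenberg inequality then gives the lower bound and the boundedness.
Next, $J(t^{n/2}u(t\,\cdot))\to0$ as $t\to0$, so $I_\rho\leq0$. Sub-additivity
follows by adding functions with disjoint compact supports. For the last claim,
normalize the components with $\rho_j>0$, replace the others by zero, and use
Proposition~\ref{prop:J}(a).
\end{proof}

\begin{defn}
A family $u^1,\dots,u^\ell\in\HH\setminus\{0\}$ is \textsl{optimal} if
$\sum_iJ(u^i)=I_\tau$, where $\tau=\sum_iQ(u^i)$. When $\ell=1$, we call $u^1$ a
\textsl{minimizer}. An index $j$ \textsl{occurs} in $u$ if $u_j\not\equiv0$.
\end{defn}
By sub-additivity, every subfamily of an optimal family is optimal. Taking the
absolute value of each component preserves optimality.

\begin{lemma}\label{lem:family}
The members of an optimal family solve \eqref{eq:EL} with a common
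$\la\in[0,\infty)^k$, and
\begin{equation}\label{eq:poh}
\la\cdot Q(u^i)=\tfrac2n\no{Du^i}^2-2J(u^i).
\end{equation}
The vectors $Q(u^i)$ are linearly independent, so $\ell\leq k$. If $\ell=k$,
then $\la_j>0$ for all $j$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:I}, the family minimizes $\sum_iJ(z^i)$ under the constraint
$\sum_iQ(z^i)\leq\tau$. This gives a multiplier $\la_j\geq0$ for each $j$ with
$\tau_j>0$. For the other indices \eqref{eq:EL} is trivial, and we set $\la_j=0$.

Put $T_i=\frac12\no{Du^i}^2$ and $P_i=\int F(u^i)$. The path
$t^{-1/2}u^i(t^{-1/n}\cdot)$ preserves $Q$. Differentiating $J$ along it gives
$P_i-\frac2nT_i=\frac12\int DF(u^i)\cdot u^i$. Together with \eqref{eq:EL} tested
with $u^i$, this yields
\[
(1-\tfrac2n)T_i+P_i=-\tfrac12\la\cdot Q(u^i),
\]
which is \eqref{eq:poh}.

We claim that there is no $t\in\R^\ell\setminus\{0\}$ for which
$\xi=\sum_it_iQ(u^i)$ satisfies $\xi\leq0$ and $\la\cdot\xi=0$. Otherwise we may
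suppose $|t_i|<1$ and set $z^i=u^i((1+t_i)^{-1/n}\cdot)$. Then
$\sum_iQ(z^i)=\tau+\xi\leq\tau$ and, by strict concavity,
\[
\sum_iJ(z^i)=\sum_i\big((1+t_i)^{1-2/n}T_i+(1+t_i)P_i\big)
<\sum_iJ(u^i)-\tfrac12\la\cdot\xi=I_\tau,
\]
a contradiction. The case $\xi=0$ gives the linear independence. If $\ell=k$,
we can take for $\xi$ the opposite of the $j$-th coordinate vector, so
$\la_j\neq0$.
\end{proof}
Testing \eqref{eq:EL} with $u^i_j$ shows that $\la$ does not change when we take
absolute values.

\section{Solutions on exterior domains}
\begin{defn}
A non-negative minimizer $u$ is \textsl{tame} if, for each $j$ which occurs in
$u$, we have $u_j>0$ outside a ball and
$\limsup_{|x|\to\infty}D_jF(u)/u_j\leq0$.
\end{defn}
We shall often use the identity $\gamma r/2+\gamma=r$.

\begin{lemma}\label{lem:tame}
Let $u$ be a non-negative minimizer. If (H) holds, then $u$ is tame and its
non-zero components are positive everywhere. If (A1)--(A3) hold and
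$p>2/(2-\gamma)$, then $u$ is tame.
\end{lemma}
\begin{proof}
The first claim follows from the strong maximum principle.

For the second, note that $p-1>r/2$. Both indices occur in $u$, since
$J(u)\leq0$ and $F\geq0$ on the axes. It suffices to prove that
$u_j\geq c^{-1}S^{r/2}$ outside a ball, because then
\[
D_jF(u)\leq cS^{p-1}\leq cS^{p-1-r/2}u_j .
\]
Suppose this fails, say for $j=1$. Then there are $|x_h|\to\infty$ such that,
with $t_h=S(x_h)\to0$, the functions $a_h=t_h^{-r/2}u_1(x_h+\cdot)$ satisfy
$a_h(0)\to0$. By \eqref{eq:EL} and \eqref{eq:harnack}, on $B_2$ we have
\[
\Delta a_h=\la_1a_h-\beta\gamma a_h^{\gamma-1}
\big(u_2(x_h+\cdot)/t_h\big)^\gamma+O(t_h^{p-1-r/2}).
\]
So $|\Delta a_h|\leq c(a_h+1)$. By the Harnack inequality for $a_h+1$ and
interior estimates, a subsequence converges in $C^1(\overline{B_1})$ to some
$a\geq0$ with $\Delta a\leq\la_1a$ and $a(0)=0$. Hence $a\equiv0$. In particular
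$u_2\geq c^{-1}t_h$ on $B_1(x_h)$.

Fix a non-zero $\zeta\geq0$ in $C_c^\infty(B_1)$, and add
$\var t_h^{r/2}\zeta(\cdot-x_h)$ to $u_1$. Then $\no{u_1}^2$ and $\no{Du_1}^2$
change by at most $(c\var^2+o(1))t_h^r$. The integral of $G$ changes by
$O(t_h^{p-1+r/2})=o(t_h^r)$. The coupling term decreases by at least
$c^{-1}\var^\gamma t_h^r$. We restore the norm of the first component by a
constant factor, at a cost of at most $(c\var^2+o(1))t_h^r$. Minimality gives
$c\var^2\geq c^{-1}\var^\gamma$, which is false for small $\var$ because
$\gamma<2$.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $u$ be a tame minimizer. Among the indices which occur in $u$, let $j$ have
the least multiplier, and put $\nu=\sqrt{\la_j}$. Let $\var>0$ be small.
\begin{itemize}
\item[(i)] If $\nu>0$, then outside a ball
\[
u_j\geq c^{-1}e^{-(\nu+\var)|x|},\qquad|u|+|Du|\leq ce^{-(\nu-\var)|x|}.
\]
\item[(ii)] Suppose that $D_iF(z)\leq c|z|^s$ for all $i$ and all small
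$z\geq0$, where $n=3$ and $s=7/3$, or $n=4$ and $s>2$. Then $\nu>0$.
\item[(iii)] If $F\in C^4$ and $\nu=0$, then $n\geq5$ and
\[
u_j\geq c^{-1}(1+|x|)^{2-n-\var},\qquad|u|\leq c(1+|x|)^{2-n+\var}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
All comparisons take place on $\{|x|\geq R\}$, with $R$ large.

(i). We have $\Delta S\geq(\nu^2-o(1))S$ by (F), and
$\Delta u_j\leq(\nu^2+o(1))u_j$ because $u$ is tame. Compare with multiples of
$e^{-(\nu\mp\var)|x|}$ and use \eqref{eq:harnack}.

(ii). Suppose $\nu=0$. Let $S_0$ be the sum of the components with $\la_i=0$,
and $S_1=S-S_0$. Choose $\mu>0$ below all the positive multipliers. For large
$R$,
\[
\Delta S_0\leq\tfrac\mu3S_0,\qquad\Delta S_1\geq\mu S_1-\tfrac\mu3(S_0+S_1).
\]
Hence $\Delta(S_1-AS_0)\geq\frac{2\mu}3(S_1-AS_0)$ for every $A\geq1$. Since
$S_0>0$ on $\{|x|=R\}$, the maximum principle gives $S_1\leq AS_0$ for a large
$A$. Therefore $\Delta S_0\leq cS_0^s$. For small $\delta>0$, the function
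\[
\varphi=\delta|x|^{-3/2}\quad(n=3),\qquad
\varphi=\delta(|x|^{-2}+|x|^{2-2s})\quad(n=4)
\]
satisfies $\Delta\varphi\geq c\varphi^s$, and $\varphi\leq S_0$ on $\{|x|=R\}$.
Thus $S_0\geq\varphi$, which contradicts $S_0\in L^2$.

(iii). By (ii) and \eqref{eq:C4}, we have $n\geq5$ and $\Delta S\geq-cS^3$. If
$S\leq2^{-i}$ on $B_t(x)$, the mean value inequality gives
\[
S(x)\leq ct^{-n/2}\no S+ct^22^{-3i}.
\]
For $t=2^{i/2}$ and $i$ large, this is at most $2^{-i-1}$. By induction,
$S\leq2^{-i}$ outside a ball of radius $c2^{i/2}$. That is, $S\leq c|x|^{-2}$.
Consequently
\[
\Delta S\geq-c|x|^{-4}S,\qquad\Delta u_j\leq c|x|^{-4}u_j .
\]
The lower bound follows by comparison with a multiple of $|x|^{2-n-\var}$, since
$u_j>0$ everywhere. For the upper bound let
$\psi=A|x|^{2-n+\var}+t|x|^{-1}$, with $t>0$ and with $A$ such that
$S\leq AR^{2-n+\var}$ on $\{|x|=R\}$. Then
$\Delta\psi/\psi\leq-c_\var|x|^{-2}<\Delta S/S$, so $S/\psi$ has no interior
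maximum. It tends to zero at infinity, hence $S\leq\psi$. Now let $t\to0$.
\end{proof}

\section{The sub-additivity property of $I$}
\begin{prop}\label{prop:bind}
Let $u,v$ be tame minimizers which solve \eqref{eq:EL} with the same
$\la\geq0$. Suppose that $j$ occurs in both, and that $\la_j\leq\la_i$ for every
$i$ which occurs in $u$ or in $v$. If $\la_j>0$, or if $F\in C^4$, then
\[
I_{Q(u)+Q(v)}<J(u)+J(v).
\]
\end{prop}
\begin{proof}
Write $x=(x',x_n)$ and $y=(0,2R)$, with $R$ large. Below we choose non-negative
$\tilde u,\tilde v\in\HH$ with $Q(\tilde u)\leq Q(u)$ and
$Q(\tilde v)\leq Q(v)$. We set
\[
w_i=(\tilde u_i^2+\tilde v_i^2)^{1/2},\qquad
\mathcal R=F(w)-F(\tilde u)-F(\tilde v).
\]
Then $w\in\HH$, $Q(w)\leq Q(u)+Q(v)$ and
$|Dw_i|^2\leq|D\tilde u_i|^2+|D\tilde v_i|^2$. Where $\tilde u_j$ and
$\tilde v_j$ are positive,
\[
|D\tilde u_j|^2+|D\tilde v_j|^2=|Dw_j|^2+w_j^2|D\theta|^2,\qquad
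\theta=\arctan(\tilde v_j/\tilde u_j).
\]
Let $Z$ be a cylinder with axis $\{x'=0\}$, radius $\varrho$ and height at most
$2R$, on which $\tilde u_j,\tilde v_j>0$. Suppose that $\theta$ increases by at
least $1$ along each vertical segment from the bottom of $Z$ to the top. By the
Schwarz inequality on these segments and Lemma~\ref{lem:I},
\begin{equation}\label{eq:gain}
I_{Q(u)+Q(v)}\leq J(\tilde u)+J(\tilde v)+\int\mathcal R
-c^{-1}\varrho^{n-1}R^{-1}\min_Zw_j^2 .
\end{equation}

\textsl{Case 1: $\nu=\sqrt{\la_j}>0$.} We use Lemma~\ref{lem:decay}(i). Let
$\chi\in C_c^\infty(B_{3/2})$, with $0\leq\chi\leq1$ and $\chi=1$ on $B_{5/4}$.
Put
\[
\tilde u(x)=\chi(x/R)u(x),\qquad\tilde v(x)=\chi((x-y)/R)v(x-y).
\]
The cut-offs act only at distance at least $5R/4$ from the centres, so
\[
J(\tilde u)+J(\tilde v)\leq J(u)+J(v)+cR^ne^{-\frac52(\nu-\var)R}.
\]
Since $|w-\tilde u|\leq|\tilde v|$ and $|w-\tilde v|\leq|\tilde u|$, (F) gives
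\[
|\mathcal R|\leq c\max\{|\tilde u|,|\tilde v|\}^{p_0-2}\,|\tilde u|\,|\tilde v|.
\]
On the intersection of the supports, $|x|$ and $|x-y|$ are at least $R/2$, and
their sum is at least $2R$. Hence
\[
\int|\mathcal R|\leq cR^ne^{-(2+\frac{p_0-2}2)(\nu-\var)R}.
\]
Take $Z=\{|x'|\leq1,\ |x_n-R|\leq R/8\}$, where both cut-offs equal $1$. If
$\var<\nu/8$, then $\theta\to0$ on the bottom and $\theta\to\pi/2$ on the top,
uniformly as $R\to\infty$. Each point of $Z$ is within $R+1$ of $0$ or of $y$,
so $w_j^2\geq c^{-1}e^{-2(\nu+\var)R}$ on $Z$. Fix $\var$ so small that also
\[
2(\nu+\var)<\min\{\tfrac52,\,2+\tfrac{p_0-2}2\}(\nu-\var).
\]
For large $R$, the last term of \eqref{eq:gain} exceeds the sum of the two errors.

\textsl{Case 2: $\la_j=0$ and $F\in C^4$.} We use Lemma~\ref{lem:decay}(iii),
with $\tilde u=u$ and $\tilde v=v(\cdot-y)$. At a point where
$|\tilde v|\leq|\tilde u|$, differentiate $F$ along the path with components
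$(\tilde u_i^2+t\tilde v_i^2)^{1/2}$, $0\leq t\leq1$. From \eqref{eq:C4} and
$|F(\tilde v)|\leq c|\tilde v|^4$ we get
$|\mathcal R|\leq c|\tilde u|^2|\tilde v|^2$. By symmetry this holds everywhere.
Every point is at distance at least $R$ from one of the centres, and
$u,v\in L^2$. So $\int|\mathcal R|\leq cR^{2(2-n+\var)}$.

Take $Z=\{|x'|\leq\sqrt R,\ 0\leq x_n\leq2R\}$. Again $\theta\to0$ on the bottom
and $\theta\to\pi/2$ on the top. The gain in \eqref{eq:gain} is at least
$c^{-1}R^{(n-3)/2}R^{2(2-n-\var)}$. As $n\geq5$, it exceeds the error if
$\var<1/4$ and $R$ is large.
\end{proof}

\section{Concentration of minimizing sequences in $\R^n$}
\begin{theorem}\label{thm:dec}
Let $Q(u_h)\to\rho$ and $J(u_h)\to I_\rho$. Along a subsequence,
\[
u_h=\sum_{i=1}^\ell u^i(\cdot-y_h^i)+w_h,\qquad\no{Dw_h}\to0,\qquad
Q(w_h)\to\sigma:=\rho-\sum_iQ(u^i),
\]
where $0\leq\ell\leq k$, the family $(u^i)$ is optimal and
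$\sum_iJ(u^i)=I_\rho$. Its multiplier satisfies $\la_j\sigma_j=0$ for all $j$.

Suppose moreover that $F\in C^4$, or that $k=2$ and all non-negative minimizers
are tame. Then the family can be ordered so that, for each $i$, some index
occurs in $u^i$ and in none of $u^{i+1},\dots,u^\ell$.
\end{theorem}
\begin{proof}
Start with $w_h^0=u_h$ and $\sigma^0=\rho$. Suppose that
$Q(w_h^i)\to\sigma^i=\rho-\sum_{l\leq i}Q(u^l)$ and
\begin{equation}\label{eq:ind}
J(w_h^i)\to I_{\sigma^i},\qquad I_\rho=\sum_{l\leq i}J(u^l)+I_{\sigma^i}.
\end{equation}
If $w_h^i\to0$ in $L^{p_0}\cap L^q$, we stop. Otherwise, along a subsequence,
$w_h^i(\cdot+y_h^{i+1})\rightharpoonup u^{i+1}\neq0$, and we put
$w_h^{i+1}=w_h^i-u^{i+1}(\cdot-y_h^{i+1})$. By Proposition~\ref{prop:J}(b) and
Lemma~\ref{lem:I},
\[
I_{\sigma^i}=J(u^{i+1})+\lim J(w_h^{i+1})\geq J(u^{i+1})+I_{\sigma^{i+1}}
\geq I_{\sigma^i}.
\]
So \eqref{eq:ind} holds for $i+1$. By \eqref{eq:ind} and sub-additivity, the
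family is optimal at each step. By Lemma~\ref{lem:family}, we stop at some
$\ell\leq k$. Then $\frac12\no{Dw_h}^2\to I_\sigma\leq0$, whence $Dw_h\to0$ and
$I_\sigma=0$.

If $\sigma_j>0$, we can multiply $u^i_j$ by any factor near $1$ and keep
$\sum_iQ(u^i)\leq\rho$. This cannot decrease $\sum_iJ(u^i)$, so $\la_j=0$.

For the last statement we may suppose $\ell\geq2$ and $u^i\geq0$. If $k=2$, both
multipliers are positive by Lemma~\ref{lem:family}. Among the indices which
occur in the family, choose $j$ with the least $\la_j$. Every pair of members is
optimal, so by Proposition~\ref{prop:bind} the index $j$ occurs in only one
member. Call it $u^1$, and repeat the argument with the remaining ones.
\end{proof}

\begin{theorem}\label{thm:J}
Suppose that $F\in C^4$, or that $k=2$ and (H) holds. Let $\rho\in(0,\infty)^k$.
All sequences with $Q(u_h)\to\rho$ and $J(u_h)\to I_\rho$ are precompact in
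$\HH$ up to translations if and only if $I_\rho<I_{\rho-\tau}+I_\tau$ for every
$\tau\neq0$ with $0\leq\tau\leq\rho$ and at least one entry equal to zero.
\end{theorem}
\begin{proof}
Suppose that equality holds for such a $\tau$. Add compactly supported
minimizing sequences for $I_{\rho-\tau}$ and $I_\tau$, placed at diverging
distance. The sum is minimizing, and no subsequence converges after
translations.

Conversely, assume the strict inequalities and apply Theorem~\ref{thm:dec}. If
$\sigma_j>0$, let $\tau$ have $j$-th entry $\sigma_j$ and all other entries
zero. Then
\[
I_\rho=\sum_iJ(u^i)\geq I_{\rho-\tau}\geq I_{\rho-\tau}+I_\tau,
\]
which is excluded. So $\sigma=0$. If $\ell\geq2$, then $\tau=Q(u^\ell)$ has a
zero entry, and again $I_\rho\geq I_{\rho-\tau}+I_\tau$. Thus $\ell=1$ and
$w_h\to0$ in $\HH$.
\end{proof}

We return to $E$. On $M_C$ we have $E(u,\om)=J(u)+\Theta_C(Q(u))$, where
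\[
\Theta_C(\rho)=\frac12\sum_{C_j>0}\Big(m_j^2\rho_j+\frac{C_j^2}{\rho_j}\Big).
\]
By Lemma~\ref{lem:I}, for $C,\rho\in(0,\infty)^k$,
\begin{equation}\label{eq:upper}
e_C\leq\sum_iJ(z^i)+\Theta_C(\rho)\qquad\text{whenever }\sum_iQ(z^i)\leq\rho.
\end{equation}

\begin{lemma}\label{lem:KG}
Assume (A5) and $C\in(0,\infty)^k$. A minimizing sequence of $E$ on $M_C$ has a
subsequence with $Q(u_h)\to\rho\in(0,\infty)^k$, $\om_h\to\om$ and
$J(u_h)\to I_\rho$. In its decomposition, $\la_j=m_j^2-\om_j^2$ for every $j$
which occurs. In particular, if $(u,\om)$ is a minimum of $E$, then $u$ is a
minimizer with $\la_j=m_j^2-\om_j^2\geq0$.
\end{lemma}
\begin{proof}
The quantities $\no{Du_h}$, $\int V(u_h)$ and $C_j^2/Q_j(u_h)$ are bounded. Since
$V\geq0$, and $V\geq c^{-1}|u|^2$ near $0$, we have
$|u|^2\leq c(V(u)+|u|^{2^*})$. By the Sobolev inequality, $Q(u_h)$ is bounded.
This gives $\rho$ and $\om$. Next, $e_C\leq I_\rho+\Theta_C(\rho)$ and
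Lemma~\ref{lem:I} give $J(u_h)\to I_\rho$.

Finally, multiply $u^i_j$ by $t$ and add $(t^2-1)\no{u^i_j}^2$ to $\rho_j$. Then
\eqref{eq:upper} holds, with equality at $t=1$. The derivative of its right-hand
side there is $(m_j^2-\om_j^2-\la_j)\no{u^i_j}^2$, which must vanish.
\end{proof}

\begin{proof}[Proof of Theorem C]
If (P) fails, Lemma~\ref{lem:KG} and Theorem~\ref{thm:J} give $\rho$, $\om$ and a
non-zero $\tau\leq\rho$ with a zero entry, such that
$e_C=I_\rho+\Theta_C(\rho)$ and $I_\rho=I_{\rho-\tau}+I_\tau$. With
$C_j'=\om_j\tau_j$ we have
$\Theta_C(\rho)=\Theta_{C-C'}(\rho-\tau)+\Theta_{C'}(\tau)$. Hence
$e_C\geq e_{C-C'}+e_{C'}$.

Conversely, suppose that this inequality holds for some $C'$ as in the
statement. Add compactly supported minimizing sequences for $e_{C-C'}$ and
$e_{C'}$, placed at diverging distance. Since
$(s+t)^2/(a+b)\leq s^2/a+t^2/b$, this gives a minimizing sequence for $e_C$. The
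$L^2$ norms of both parts are bounded below, so (P) fails.
\end{proof}

\begin{proof}[Proof of Theorem A]
Condition (F) holds with $p_0=2\gamma$, and non-negative minimizers are tame by
Lemma~\ref{lem:tame}. Apply Lemma~\ref{lem:KG} and Theorem~\ref{thm:dec}. Fix
$\zeta\in C_c^\infty$ with $\no\zeta=1$. For small $t$,
\[
I_\rho\leq J\big(t^{n/2}\zeta(t\,\cdot)(\sqrt{\rho_1},\sqrt{\rho_2})\big)
\leq c(t^2+t^{n(p-2)/2})-c^{-1}t^{n(\gamma-1)}<0.
\]
So $\ell\geq1$. Both indices occur in every minimizer, since $F\geq0$ on the
axes. By the last part of Theorem~\ref{thm:dec}, $\ell=1$. With $u=u^1$, this
proves (ii).

For (i) we must show that $\sigma=0$. In the first two cases of (R),
Lemma~\ref{lem:decay}(ii) applies because $D_iF\leq D_iG$ on the quadrant. So
$\la_1,\la_2>0$ and $\sigma=0$.

In the third case suppose, say, that $\sigma_2>0$. Let $Q(z)=(t,\sigma_2)$ with
$t$ small. Multiplying $u_1$ by a constant, we can lower $\no{u_1}^2$ by $t$ at a
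cost of at most $ct$. Hence $I_\rho\leq J(u)+ct+J(z)$, that is, $J(z)/t\geq-c$.
Now take
\[
z=(\var b^{r/2},b)\,\zeta(\cdot/R),\qquad b^2R^n=\sigma_2,\qquad
t=\var^2b^{r-2}\sigma_2,
\]
with $\var,b\in(0,1)$. Then
\[
J(z)/t\leq c\var^{-2}\big(b^{2+4/n-r}+b^{p-r}\big)-c^{-1}\var^{\gamma-2}.
\]
Letting $b\to0$ and then $\var\to0$, we reach a contradiction.
\end{proof}

\section{Non-existence of minimizers}
\noindent In this section $u=(a,b)$. Non-linearities are defined for $a,b\geq0$
and extended evenly. They satisfy (A2) with $q=p$.

\begin{prop}\label{prop:ex1}
If (R) fails, then for every $\beta>0$ there are $G=G_1(a)+G_2(b)$ and $m_1,m_2$
satisfying (A1)--(A5), and $C\in(0,\infty)^2$, such that $e_C$ is not attained.
\end{prop}
\begin{proof}
Since (R) fails, we are in one of two cases:
\begin{itemize}
\item[(I)] $p\leq r$, and either $p<2+4/n$ or $(n,p)=(4,3)$;
\item[(II)] $n\geq5$ and $r\geq2+4/n$.
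\end{itemize}

\textsl{Step 1: the data.} Let $F_0=-\beta(ab)^\gamma+a^p+b^p$, with functional
$J_0$. As in the proof of Theorem~A, there are $z$ and $\mu_0>0$ with
$\no{z_1}=1$ and $J_0(z)+\mu_0\no{z_2}^2<0$. We have $F_0\geq0$ outside a ball,
and $\beta(ab)^\gamma\leq\frac14\mu_0b^2+ca^r$. So we can choose
$m\geq\sqrt{\mu_0}$ with
\begin{equation}\label{eq:F0}
F_0+\tfrac14m^2a^2+\tfrac14\mu_0b^2\geq0.
\end{equation}
Put $f(t)=\frac12m^2(t+1/t)\geq m^2$ and
\[
\Psi(\mu)=\inf_{u\in\HH}\Big\{J_0(u)+f(\no a^2)+\frac\mu2\no b^2\Big\}.
\]
On $(\mu_0,2\mu_0)$ the function $\Psi$ is concave, and $0\leq\Psi<m^2$. Fix a
point $\mu$ of this interval where $\Psi$ is differentiable. Along a minimizing
sequence for $\Psi(\mu)$ we have
$\Psi(\mu+t)\leq\Psi(\mu)+\frac t2\no b^2+o(1)$, for $t$ of either sign. Hence
$\no b^2\to\sigma_0:=2\Psi'(\mu)$. Also $\limsup\no a^2\leq4$, by \eqref{eq:F0}.

Let $m_1=m_2=C_1=m$ and $C_2=m(\sigma_0+\eta)$, where $\eta>0$ is fixed in
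Step~3. For $\delta>0$ define
\[
G_\delta=a^p+b^p+\mu\int_0^b\min\{t,\delta^{2-p}t^{p-1}\}\,dt,
\]
and call $J_\delta$ the corresponding functional. Conditions (A1)--(A5) hold,
with equality in (A4) and with $V\geq\frac14m^2|u|^2$. The integral above lies
between $\frac12(b-\delta)_+^2$ and $\frac12b^2$. Inserting a minimizing sequence
for $\Psi(\mu)$ in \eqref{eq:upper}, with $\rho=(\no a^2,\sigma_0+\eta)$, we find
$e_C\leq\Psi(\mu)+mC_2$.

\textsl{Step 2: the limit $\delta\to0$.} Suppose that $e_C$ is attained, at
$u=(a,b)$ depending on $\delta$, along a sequence $\delta\to0$. By the
P\'olya--Szeg\H o and Hardy--Littlewood inequalities, we may take $a,b$
non-negative, radial and non-increasing. They are $C^2$, and bounded in $H^1$
uniformly in $\delta$. Hence
\begin{equation}\label{eq:radial}
a,b\leq c|x|^{-n/2}.
\end{equation}
With $\rho=Q(u)$, the bound on $e_C$ reads
\begin{equation}\label{eq:energy}
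J_\delta(u)+f(\rho_1)+\frac{m^2}{2\rho_2}(\rho_2-\sigma_0-\eta)^2\leq\Psi(\mu).
\end{equation}
Let $b_\delta=\min\{b,\delta\}$, which tends to zero in $L^{2\gamma}$. Then
\[
J_\delta(u)\geq J_0(a,b-b_\delta)+\tfrac\mu2\no{b-b_\delta}^2-o(1).
\]
So $(a,b-b_\delta)$ is a minimizing sequence for $\Psi(\mu)$, and
$\rho_2\to\sigma_0+\eta$. Since $\no{b-b_\delta}^2\to\sigma_0$, we obtain
\begin{equation}\label{eq:tail}
0<\liminf\no{b_\delta}^2\leq\limsup\no{b_\delta}^2\leq\eta.
\end{equation}
Moreover $0\leq\la_2=m^2-C_2^2/\rho_2^2\to0$. By \eqref{eq:poh} and
\eqref{eq:energy}, $\la\cdot\rho\geq2(m^2-\Psi(\mu))$. Hence, for small $\delta$,
\[
\la_1\geq\la_*:=(m^2-\Psi(\mu))/3 .
\]
Define $A$ by $\beta\gamma A^{\gamma-2}=\la_*/4$, and put $A'=\beta\gamma A^\gamma$.
These constants do not depend on $\eta$.

\textsl{Step 3: a barrier independent of $\delta$.} In case (I) let
$\varphi=|x|^{-2/(p-2)}$ if $p<2+4/n$, and $\varphi=|x|^{-2}/\log|x|$ if
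$(n,p)=(4,3)$. Then $\Delta\varphi\leq c\varphi^{p-1}$ for $|x|\geq3$. In case
(II) let $\varphi=|x|^{-\nu}$, with $n/2<\nu<n-2$. In all cases $\varphi$ is
square integrable at infinity. Fix $0<\alpha<\min\{1,n/r\}$ and set
\[
\psi_t=L\varphi+t|x|^{-\alpha},\qquad t\geq0.
\]
On $\{|x|\geq3\}$ we have $\Delta\psi_t^{r/2}\leq c|x|^{-2}\psi_t^{r/2}$. In case
(II) we also have $\Delta\psi_t\leq-\kappa_0|x|^{-2}\psi_t$. The constants $c$
and $\kappa_0>0$ do not depend on $L,t,\eta$. In case (II) we fix $\eta$ with
$A'(2\eta/|B_1|)^{2/n}<\kappa_0$. In case (I) we take $\eta=1$.

By \eqref{eq:radial} we can fix $R\geq3$ so that, on $\{|x|\geq R\}$ and for all
small $\delta$,
\begin{gather*}
\Delta\psi_t^{r/2}\leq\tfrac12\la_*\psi_t^{r/2},\qquad b\leq1,\qquad
A'b^{r-2}<\mu,\\
(A'+1)\max\{b,\delta\}^{p-2}<\mu.
\end{gather*}
Then we fix $L$, independent of $\delta$, so large that
\begin{equation}\label{eq:barrier}
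a\leq A\psi_t^{r/2},\qquad b\leq\psi_t
\end{equation}
hold strictly on $\{|x|=R\}$ for $t=0$. In case (I) we also require
$\Delta(L\varphi)\leq(L\varphi)^{p-1}$. This gives $\Delta\psi_t\leq\psi_t^{p-1}$,
because $|x|^{-\alpha}$ is superharmonic.

By \eqref{eq:radial}, \eqref{eq:barrier} holds on $\{|x|\geq R\}$ for large $t$.
Let $t$ be the least value for which it does, and suppose $t>0$. The ratios
$a/\psi_t^{r/2}$ and $b/\psi_t$ vanish at infinity. So one of the two
inequalities is an equality at a point $x$ with $|x|>R$.

If it is the first, then at $x$
\[
\tfrac12\la_*a\geq\Delta a\geq\la_*a-\beta\gamma a^{\gamma-1}b^\gamma
\geq\tfrac34\la_*a,
\]
which is absurd. If it is the second, then at $x$
\[
\Delta\psi_t\geq\Delta b\geq\mu\min\{b,\delta^{2-p}b^{p-1}\}-A'b^{r-1}.
\]
In case (I) the right-hand side exceeds $b^{p-1}=\psi_t^{p-1}$, a contradiction.
In case (II) it is positive if $b(x)\geq\delta$, again a contradiction. If
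instead $b(x)<\delta$, then $b(x)^2|B_1||x|^n\leq2\eta$ by monotonicity and
\eqref{eq:tail}. The right-hand side is then at least
$-A'b^{4/n}\psi_t>-\kappa_0|x|^{-2}\psi_t$, which is also impossible.

Thus $t=0$, and $b\leq L\varphi$ on $\{|x|\geq R\}$. By dominated convergence
$\no{b_\delta}\to0$, contrary to \eqref{eq:tail}. So $e_C$ is not attained when
$\delta$ is small.
\end{proof}

In the second example, the tail of the first component confines the second.

\begin{prop}\label{prop:ex2}
If $3\leq p\leq2/(2-\gamma)$, there are $\beta,G,m_1,m_2$ satisfying (A1)--(A3)
and (A5), and $C\in(0,\infty)^2$, such that $e_C$ is not attained.
\end{prop}
\begin{proof}
Here $p-1\leq r/2$. Let $\alpha,\beta\in(0,1)$, $K\geq1$ and $s=|u|$. Define
\begin{gather*}
N=\Big(\frac1s+\frac1{Ks^{p-1}}\Big)^{-1},\qquad
\vartheta=\Big(1-\frac{\alpha a^{p-1}}b\Big)_+,\\
G=Nb\,\vartheta^2+(a-1)_+^p+(b-1)_+^p,
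\end{gather*}
with $\vartheta=0$ for $b=0$. We have $0\leq dN/ds\leq(p-1)N/s$ and
\[
D(b\vartheta^2)=\big(-2\alpha(p-1)a^{p-2}\vartheta,\ 2\vartheta-\vartheta^2\big).
\]
So $G$ is $C^1$ and satisfies (A2) and (A3), and $DG$ is locally Lipschitz away
from the origin. Moreover
\[
D_1G\geq-c\alpha a^{p-2}N,\qquad D_2G\geq0,\qquad
D_2G\geq\tfrac34N\ \text{ if }b\geq2\alpha a^{p-1}.
\]
In Step~1 the constants depend only on $n,\gamma,p$. In Step~2 they may also
depend on $\alpha,\beta$, but not on $K$ or on the solution.

\textsl{Step 1: the choice of $\alpha$ and $\beta$.} We claim that
$(ab)^\gamma\leq c(a^2+G)$. For $s\geq4$ we have $G\geq c^{-1}s^p$. For $s\leq4$
and $b\leq2a^{p-1}$ we have $b\leq ca$. Otherwise $G\geq c^{-1}b^p$, and
$(ab)^\gamma\leq a^2+b^r\leq a^2+cb^p$. This proves the claim. Also
$G(1,\alpha)=0$. So, for small $\beta$,
\begin{equation}\label{eq:Lambda}
2\beta\alpha^\gamma\leq\Lambda:=\sup_{a>0,\ b\geq0}\frac{-2F(a,b)}{a^2}\leq\frac12 .
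\end{equation}

Let $u=(a,b)\in\HH\setminus\{0\}$ be a non-negative solution of \eqref{eq:EL} with
\begin{equation}\label{eq:range}
\beta\alpha^\gamma\leq\la_1\leq1,\qquad0\leq\la_2\leq1.
\end{equation}
It is $C^2$, since $s>0$ everywhere. Suppose that
$t=\max\{\sup a,\sup b\}\geq2$. Where a component equals $t$, its equation gives
\[
0\geq p(t-1)^{p-1}-c(\alpha+\beta)t^{p-1},
\]
which is false for small $\alpha,\beta$. So $a,b\leq2$, and
$c^{-1}s^{p-1}\leq N\leq s$. By \eqref{eq:EL} and \eqref{eq:harnack},
\begin{equation}\label{eq:grad}
|\Delta u|+|Du|\leq cs.
\end{equation}
Put $z=b-2\alpha a^{p-1}$. As $p\geq3$, \eqref{eq:grad} gives
$\Delta a^{p-1}\leq cs^{p-1}$. On $\{z>0\}$ we have
$a^\gamma b^{\gamma-1}\leq a^\gamma z^{\gamma-1}+cs^{p-1}$, because
$\gamma+(p-1)(\gamma-1)\geq p-1$. Hence, for small $\alpha,\beta$,
\begin{equation}\label{eq:z}
\Delta z\geq\tfrac14N-2\beta a^\gamma z^{\gamma-1}\quad\text{on }\{z>0\}.
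\end{equation}
We fix such $\alpha,\beta$, with $8\beta\,3^{2\gamma-2}\leq\frac12$ as well.

\textsl{Step 2: if $K$ is large, then $z\leq0$ for all these solutions.} Suppose
$T=\max z>0$. At a maximum point, \eqref{eq:z} gives $N\leq8\beta s^{2\gamma-1}$,
that is,
\[
1\leq8\beta(s^{2\gamma-2}+K^{-1}s^{2\gamma-p}).
\]
So $T^{p-2\gamma}\leq s^{p-2\gamma}\leq16\beta/K$, and $T\to0$ uniformly as
$K\to\infty$. By the definition of $N$, for every fixed $\var>0$,
\begin{equation}\label{eq:small}
\min\{s^{p-1},T^\var s\}=o(N)\quad\text{uniformly as }K\to\infty.
\end{equation}
Let $g\colon[0,\infty)\to[0,1]$ be smooth, equal to $\xi/2$ for $\xi\leq1$ and
constant for $\xi\geq2$. Put $L=16\alpha^{-\gamma}$ and
$\xi=La^\gamma T^{\gamma-2}$. We work at a maximum point of $z+\frac T2g(\xi)$.
There $T/2\leq z\leq T$. Also $a>0$, since otherwise the point would maximize
$z$, contrary to \eqref{eq:z}. By \eqref{eq:z},
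\begin{equation}\label{eq:max}
0\geq\tfrac14N-2\beta a^\gamma T^{\gamma-1}+\tfrac T2\Delta[g(\xi)].
\end{equation}

Suppose first that $\xi\geq1$. Then $T\leq ca^{r/2}\leq cs^{p-1}$, and
$T\leq cT^{1-2/r}a$. So $T=o(N)$ by \eqref{eq:small}. Likewise
\[
a^\gamma T^{\gamma-1}\leq c\min\{a^{r/2},T^{\gamma-1}s\}=o(N).
\]
Furthermore $b\leq T+2\alpha a^{p-1}\leq ca$, so $|\Delta[g(\xi)]|\leq c$ by
\eqref{eq:grad}. Thus \eqref{eq:max} gives $0\geq N/4-o(N)$, which is impossible.

Suppose now that $\xi<1$. Then $\frac T2g(\xi)=\frac L4T^{\gamma-1}a^\gamma$ near
our point. By \eqref{eq:range} and Young's inequality,
\[
\Delta a^\gamma\geq\gamma a^{\gamma-1}\Delta a
\geq\la_1a^\gamma-ca^{2\gamma-2}b^\gamma-cN
\geq\tfrac12\beta\alpha^\gamma a^\gamma-cb^{r-\gamma}-cN.
\]
By the choice of $L$, \eqref{eq:max} becomes
$0\geq N/4-cT^{\gamma-1}(b^{r-\gamma}+N)$. Since $T\leq2b$ and $r-\gamma\geq1$,
\[
T^{\gamma-1}b^{r-\gamma}\leq c\min\{s^{r-1},T^{\gamma-1}s\}=o(N).
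\]
This is again impossible. We fix $K$ large. Then every non-negative solution
with \eqref{eq:range} satisfies $b\leq2\alpha a^{p-1}\leq2^{p-1}a$.

\textsl{Step 3: the masses and the charges.} Let $m_1^2=1.01\Lambda$ and
$m_2=1$. Then $W:=F+\frac12m_1^2a^2\geq\Lambda a^2/200$, so (A5) holds. By the
definition of $\Lambda$, there is $(a_0,b_0)$ with $a_0>0$ and
$2W(a_0,b_0)\leq m_1^2a_0^2/25$. Let
\[
v=(a_0,b_0)\min\{1,(R+1-|x|)_+\},\qquad C_1=m_1\no{v_1}^2/5 .
\]
The gradient term and the contribution of the annulus are $O(R^{n-1})$. So we
can fix $R$ large enough that \eqref{eq:upper}, with $\rho=(\no{v_1}^2,C_2)$,
gives
\[
e_C\leq\tfrac12\no{Dv}^2+\int W(v)+\frac{m_1^2}{50}\no{v_1}^2+C_2
\leq\frac{m_1C_1}4+C_2
\]
for every $C_2\geq\no{v_2}^2$.

Suppose that $e_C$ is attained at $(u,\om)$, with $u\geq0$. Then
$e_C\geq\int W(u)+\frac12\om_1C_1+C_2$. Hence $\om_1\leq m_1/2$, and $\no a$ is
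bounded independently of $C_2$. By Lemma~\ref{lem:KG} and \eqref{eq:Lambda},
\eqref{eq:range} holds and $\om_2\leq1$. Step~2 now gives
$C_2\leq\no b^2\leq4^{p-1}\no a^2$, which is false for large $C_2$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If (R) fails, use Proposition~\ref{prop:ex1}. If (R) holds and
$p\leq2/(2-\gamma)$, then $p<r$. So one of the first two cases of (R) holds, and
$p>3$. Then Proposition~\ref{prop:ex2} applies.
\end{proof}

\section{Lyapunov functions}
\begin{proof}[Proof of Theorem D]
Let $\Phi=(\phi,\psi)$ have non-zero charges. Put $u_j=|\phi_j|$ and
$\om_j=\mathbf C_j(\Phi)/\no{u_j}^2$. Expanding the last square below, we find
\begin{equation}\label{eq:split}
\mathbf E(\Phi)=E(u,\om)+\tfrac12\big(\no{D\phi}^2-\no{Du}^2\big)
+\tfrac12\sum_j\no{\psi_j+i\om_j\phi_j}^2 .
\end{equation}
The last two terms are non-negative.

Suppose that $\limsup\mathbf E(\Phi_h)\leq e_C$ and $\mathbf C(\Phi_h)\to C$. By
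\eqref{eq:split} and (A5), the numbers $Q_j(u_h)$ are bounded below by a
positive constant. So replacing $\mathbf C_j(\Phi_h)$ by $C_j$ in the definition
of $\om_h$ changes $\om_h$ and $E$ by $o(1)$, and produces a minimizing sequence
in $M_C$. Hence the last two terms of \eqref{eq:split} tend to zero.

By (P), after translations and along a subsequence, $u_h\to u$ in $\HH$ and
$\om_h\to\om$. We may also suppose that $\phi_h\to\phi$ weakly in $H^1$ and
almost everywhere. Then $|\phi_j|=u_j$, $\no{\phi_h}\to\no\phi$ and
$\no{D\phi_h}\to\no{Du}\leq\no{D\phi}$. So $\phi_h\to\phi$ in $H^1$, and
$\Phi_h\to(\phi,-i\om\phi)\in\Gamma_C$. This applies to every subsequence, hence
$d(\Phi_h,\Gamma_C)\to0$.

The same argument shows that $\Gamma_C$ is compact up to translations, and so
bounded. The converse implication follows, because $\mathbf E$ and $\mathbf C$
are Lipschitz on bounded sets.

By a weak solution we mean a weakly continuous curve $\Phi=(\phi,\phi_t)$ in $X$
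which solves (NLKG) in the sense of distributions. Then $\phi_{tt}$ is locally
bounded in $H^{-1}$. The derivative of $\int\phi_{j,t}\overline{\phi_j}$ is
$\no{\phi_{j,t}}^2+\langle\phi_{j,tt},\overline{\phi_j}\rangle$, which is real by
the equation. So the charges are conserved. Let $\Phi_h$ be weak solutions with
$\mathbf E(\Phi_h(t))\leq\mathbf E(\Phi_h(0))$ and $d(\Phi_h(0),\Gamma_C)\to0$.
By the first part, $d(\Phi_h(t_h),\Gamma_C)\to0$ for every choice of times $t_h$
in their intervals of existence. This is the asserted stability.
\end{proof}

Thus $(\mathbf E-e_C)^2+|\mathbf C-C|^2$ is a Lyapunov function for $\Gamma_C$.
Under (H), the set $\Gamma_C$ is the ground state defined in \cite{Ga}. Indeed,
on $\Gamma_C$ we have $u_j>0$ by Lemma~\ref{lem:tame}. Then
$|D\phi_j|^2=|Du_j|^2+u_j^2|D(\phi_j/u_j)|^2$, and \eqref{eq:split} forces each
phase $\phi_j/u_j$ to be constant.

\end{document}
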